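\documentclass[12pt,reqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Diffusion limits for a kinetic equation with arbitrary\\
reflection, transmission and absorption at an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large scale limit of a linear phonon Boltzmann equation with a thermostatted interface. The probabilities of reflection, transmission and absorption are arbitrary even measurable functions of the frequency, and the scattering rate vanishes like $|k|^\beta$ with any $\beta\ge0$. For $\beta\le1$ the limit always exists. For $\beta>1$ it exists if and only if the three probabilities have Ces\`aro limits at $k=0$, and it then solves a fractional heat equation with an interface. The convergence is strong and holds for all bounded initial data. Absorption on any set of frequencies of positive measure imposes the temperature of the thermostat at the interface. We also find all the limits that occur when the interface depends on the scaling parameter.
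\end{abstract}

\section{Introduction}

Let $W(t,y,k)$ be the energy density of phonons with position $y\in\R$ and frequency $k$ in the torus $\T=[-1/2,1/2]$. For $y\in\R_*:=\R\setminus\{0\}$ it evolves by the linear Boltzmann equation
\begin{equation}\label{kin}
\partial_tW+v(k)\partial_yW=\ga_0LW,\qquad
LF(k):=\int_\T R(k,k')[F(k')-F(k)]dk'.
\end{equation}
Here $\ga_0>0$, and $v=\om'/(2\pi)$ is the group velocity of the dispersion relation $\om$. A thermostat at temperature $T$ sits at $y=0$. It transmits, reflects or absorbs an arriving phonon with probabilities $p_+(k)$, $p_-(k)$ and $\fg(k)$. Thus, for $k\in\T_+:=(0,1/2)$ and $\iota=\pm$,
\begin{equation}\label{bc}
W(t,0^\iota,\iota k)=p_-(k)W(t,0^\iota,-\iota k)+p_+(k)W(t,0^{-\iota},\iota k)+T\fg(k).
\end{equation}
By \emph{interface coefficients} we mean any even measurable functions such that
\begin{equation}\label{bal}
p_+,\,p_-,\,\fg\ge0,\qquad p_++p_-+\fg=1.
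\end{equation}
On the space scale $N$ and a time scale $\theta_N$ the problem reads
\begin{equation}\label{sc}
\partial_tW_N+\frac{\theta_N}{N}v(k)\partial_yW_N=\theta_N\ga_0LW_N,\qquad W_N(0)=W_0,
\end{equation}
together with \eqref{bc}. Its behavior as $N\to\infty$ depends on the exponent $\beta\ge0$ in
\begin{equation}\label{tot}
R(k):=\int_\T R(k,k')dk'\sim R_0|\sin(\pi k)|^\beta,\qquad k\to0,
\end{equation}
where $R_0>0$. For the problem without an interface see \cite{bb,jko,mmm}.

For $\beta>1$, Komorowski, Olla and Ryzhik \cite{kor} obtained in the limit a fractional heat equation with an interface. They assumed that the coefficients are positive, continuous and H\"older continuous at $k=0$, with $\fg(0)>0$. Bogdan, Komorowski and Marino \cite{bkm} allowed $\fg(0)=0$, provided that $\fg$ vanishes at most like a negative power of $\log(1/|k|)$, that $\inf p_+>0$, and that the scattering kernel is a product. The diffusive range $\beta<1$ was treated by Basile, Komorowski and Olla \cite{bko}, for positive continuous coefficients. In these works $W_N$ is shown to converge weakly. They do not cover an absorption that vanishes like a power of $k$, or near $k=0$, or identically, nor the critical exponent $\beta=1$. Our purpose is to settle the problem for all interface coefficients and all $\beta\ge0$.

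We assume that $v$ is odd and bounded, that it is positive on $\T_+$, as is implicit in \eqref{bc}, and that $v(0^+)=\om_0'>0$. The kernel $R(k,k')$ is symmetric and a.e. positive. The rate $R(k)$ is continuous, positive for $k\ne0$, and satisfies \eqref{tot}. Finally, the ratio $R(k,k')/R(k)$, which is smooth in \cite{kor}, is bounded. Let
\[
\al:=\min\{2,1+1/\beta\},\qquad
\theta_N:=\begin{cases}N^\al,&\beta\ne1,\\ N^2/\log N,&\beta=1.\end{cases}
\]

For $\beta>1$ the limit equation involves the means
\begin{equation}\label{ces}
\bar p_\pm:=\lim_{\eps\to0+}\frac1\eps\int_0^\eps p_\pm(k)dk,\qquad \bar\fg:=1-\bar p_+-\bar p_-,
\end{equation}
and the kernel $q(y):=\pi^{-1}\Gamma(1+\al)\sin(\pi\al/2)|y|^{-1-\al}$ of $(-\partial_y^2)^{\al/2}$. It has the form found in \cite{kor}:
\begin{equation}\label{lim}
\begin{aligned}
\partial_tW(t,y)={}&\hat c\;{\rm p.v.}\!\int_{yy'>0}q(y-y')[W(t,y')-W(t,y)]dy'\\
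&+\hat c\int_{yy'<0}q(y-y')\big[\bar p_+W(t,y')+\bar p_-W(t,-y')+\bar\fg T-W(t,y)\big]dy'.
\end{aligned}
\end{equation}
For $\beta\le1$ it is replaced by
\begin{equation}\label{heat}
\partial_tW=\hat c\,\partial_y^2W,\qquad y\in\R_*.
\end{equation}
The diffusion coefficient is\footnote{The numerical prefactors in $q$ and $\hat c$ differ from those printed in the arXiv version of \cite{kor}. We compute $\hat c$ in Section \ref{sec6}.}
\begin{equation}\label{hatc}
\hat c:=\begin{cases}
(\om_0')^\al\big[\beta(\ga_0R_0)^{1/\beta}\sin(\pi\al/2)\big]^{-1},&\beta>1,\\
2(\om_0')^2/(\pi\ga_0R_0),&\beta=1,\\
\ga_0^{-1}\int_\T v\,(-L)^{-1}v\,dk,&\beta<1.
\end{cases}
\end{equation}
The condition at $y=0$ is not determined by \eqref{ces}. It depends on all the frequencies:
\begin{equation}\label{tri}
\begin{array}{ll}
W(t,0^+)=W(t,0^-)=T,&\text{if }\int_\T\fg\,dk>0,\\[2pt]
W(t,0^+)=W(t,0^-),&\text{if }\int_\T\fg\,dk=0<\int_\T p_+dk,\\[2pt]
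\text{no constraint on }W(t,0^\pm),&\text{if }p_-=1\text{ a.e.}
\end{array}
\end{equation}
The limit problem is understood variationally, see Definition \ref{dfsol} and Section \ref{sec6}. This includes the conservation of the flux in the second case, and the Neumann condition on both sides in the third. We can now state the main theorem.

\begin{thm}\label{main}
Let $\beta\ge0$, and let $p_\pm,\fg$ be any interface coefficients.

{\rm(i)} Suppose that $\beta\le1$, or that $\beta>1$ and the limits \eqref{ces} exist. Then, for every $W_0\in L^\infty(\R\times\T)+L^2(\R\times\T)$, $0<t_0<t_1$ and $n>0$,
\begin{equation}\label{conv}
\lim_{N\to\infty}\ \sup_{t_0\le t\le t_1}\int_{-n}^n\int_\T|W_N(t,y,k)-W(t,y)|^2dk\,dy=0.
\end{equation}
Here $W$ is the solution of \eqref{lim} if $\beta>1$, and of \eqref{heat} if $\beta\le1$, with the condition \eqref{tri} and the initial value $\bar W_0(y):=\int_\T W_0(y,k)dk$. One can take $n=\infty$ if $W_0-T\in L^2$, and $t_0=0$ if $W_0$ does not depend on $k$.

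{\rm(ii)} If $\beta>1$ and one of the limits \eqref{ces} does not exist, then for every $t>0$ there is $W_0\in T+C_c^\infty(\R_*)$ for which $W_N(t)$ has no limit in the sense of distributions.
\end{thm}

For example, if $\beta>1$, $\bar p_+=1$ and $\fg(k)\sim|k|^\delta$ with any $\delta>0$, the limit corresponds to the symmetric stable process killed when it hits the origin. For $\fg=0$ and $p_+(k)=(1+\sin\log|k|)/2$ there is no limit. Measurable coefficients are natural in this model, since those derived from a chain of oscillators in \cite{kors} are defined through a.e. boundary values of an analytic function.

Theorem \ref{main} follows from Theorem \ref{gen} below, where the scattering is more general and the interface may depend on $N$. That theorem also shows how weak an interface must be to go unnoticed. Let $\beta>1$, and replace $\fg$ by $N^{-\delta}\fg$, where $\delta>0$ and $b:=\int_{\T_+}v\fg\,dk>0$, adjusting $p_-$ accordingly. The Dirichlet condition survives if $\delta<1/\beta$, and the absorption disappears if $\delta>1/\beta$. At $\delta=1/\beta$ the energy form acquires the Robin term $b[u(0^+)^2+u(0^-)^2]$. Likewise, for $\fg=0$, a transmission probability of order $N^{-1/\beta}$ produces a multiple of $[u(0^+)-u(0^-)]^2$. This is a stable analogue of the snapping out Brownian motion of \cite{lejay}.

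The proof works with the resolvent and never counts the crossings of the interface. A velocity averaging estimate, in the spirit of \cite{glps}, shows that on each half-line the density is H\"older continuous down to the scale $1/N$, uniformly in $N$ and in the interface. We then test the equation against solutions of an adjoint free flight problem. This is the moment method of Mellet \cite{mellet}, applied to degenerate rates in \cite{amp} and to boundaries in \cite{ce,cmp}. Our test functions need not vanish at the interface. The regularity estimate allows us to evaluate their boundary layers even when the flux through the interface diverges, and this yields \eqref{tri}. Strong convergence then follows by duality. We do not address the convergence of trajectories, which is proved in \cite{kor,bkm} under their hypotheses.

Among other related results, fractional limits with a reflecting wall are derived in \cite{ce,cmp}. For a model with two velocities, an alternative between a killed and a skew Brownian limit is proved in \cite{bk}. The interface there may be asymmetric, which we do not allow. Our limit generators will be written as a Neumann fractional Laplacian plus a superposition of rank one terms. An operator with this structure was obtained by Komorowski and Olla \cite{ko} directly from a finite chain with heat baths.

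\section{Some preliminaries}\label{sec2}

\subsection{The general setting}

Let $m$ be an even probability measure on $\T_+\cup(-\T_+)$. Until Section \ref{sec6} it replaces the Lebesgue measure on $\T$ in the definitions of $L$, $R(k)$ and $\bar W_0$, and in \eqref{conv}. We keep only the assumptions that $v$ is odd, bounded and positive on $\T_+$, and that $R(k,k')=R(k',k)\ge0$. Set
\[
\si(k):=\ga_0R(k),\quad \mu:=\si m,\quad s:=\frac v\si,\quad
PF(k):=\int_\T\frac{R(k,k')}{R(k)}F(k')m(dk').
\]
Then $\ga_0L=\si(P-I)$, the operator $P$ is a self-adjoint contraction of $L^2(\mu)$, and $\int s\,d\mu=0$. Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] The rate $\si$ is positive and bounded, $P$ is compact on $L^2(\mu)$, and $1$ is a simple eigenvalue of $P$.
\item[(H2)] The function $V(r):=\int_{|s|\le r}s^2d\mu$ is regularly varying at infinity with index $2-\al$, where $\al\in(1,2]$, and $\theta_NV(N)/N^2\to\kappa\in(0,\infty)$.
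\item[(H3)] The ratio $\si(-k)/\si(k)$ is bounded, and tends to $1$ as $|s(k)|\to\infty$.
\end{itemize}
The last requirement is void if $s$ is bounded. This setting includes the kernels $R_1(k)R_2(k')$ of \cite{bkm}: take $m$ proportional to $(R_2/R_1)dk$. Then $P$ has rank one, $\si$ is even and $V(r)\sim Cr^{2-\al}$.

Let $\vartheta:=\lim\theta_N/N^2=\kappa/V(\infty)$. It is positive exactly when $s\in L^2(\mu)$, and then $\al=2$. We define
\begin{equation}\label{c0}
c_0:=\begin{cases}\dfrac{\kappa\pi(2-\al)}{2\sin(\pi\al/2)},&\al<2,\\ \kappa,&\al=2,\end{cases}
\qquad
\hat c:=\begin{cases}c_0,&\vartheta=0,\\ \vartheta\int s\,(I-P)^{-1}s\,d\mu,&\vartheta>0,\end{cases}
\end{equation}
where $I-P$ is inverted on functions of $\mu$-mean zero.

We use the real spaces $X:=L^2(dy\,dm)\subset X_\mu:=L^2(dy\,d\mu)$, with the scalar products $\langle\cdot,\cdot\rangle$, $\langle\cdot,\cdot\rangle_\mu$ and the norms $\|\cdot\|$, $\|\cdot\|_\mu$. We regard $L^2(\R)$ as a subspace of $X$ and write $\bar F:=\int F\,dm$. The Fourier transform in $y$ is unitary. The constants $c,C>0$ do not depend on $N$, which is always large.

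\subsection{The solution of the kinetic interface problem}

From now on the interface coefficients may depend on $N$, which we do not show in the notation. Writing $z=\theta_Nv(k)t/N$, define the free transport by
\[
U_tF(y,k):=\begin{cases}F(y-z,k),&y(y-z)>0,\\
p_+(k)F(y-z,k)+p_-(k)F(z-y,-k),&y(y-z)<0.\end{cases}
\]
Since $|p_+\pm p_-|\le1$, this is a strongly continuous contraction semigroup on $X$. Its generator is $-(\theta_N/N)v\partial_y$, defined on those $F\in X$ for which $v\partial_yF\in X$ on $\R_*$ and \eqref{bc} holds with $T=0$ for a.e. $k$. A change of variables gives $U_t^*=\cR U_t\cR$, where $\cR F(y,k):=F(-y,k)$.

With $\bar\si:=\sup\si$ we have $\ga_0L=\bar\si(Q-I)$, where $Q$ is a symmetric Markov operator on $L^2(m)$. Hence $\cL_N:=-(\theta_N/N)v\partial_y+\theta_N\ga_0L$ generates the contraction semigroup
\begin{equation}\label{duh}
S_N(t)=e^{-\theta_N\bar\si t}\sum_{n\ge0}(\theta_N\bar\si)^n\int_{0<t_1<\dots<t_n<t}U_{t-t_n}Q\cdots QU_{t_1}\,dt_1\cdots dt_n,
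\end{equation}
and
\begin{equation}\label{dual}
\cL_N^*=\cR\cL_N\cR.
\end{equation}
The series also defines $S_N(t)$ on bounded functions. It shows that $S_N(t)$ preserves positivity, increases with $p_\pm$, and satisfies $S_N(t)1\le1$, with equality if $\fg=0$.

The solution of \eqref{sc}, \eqref{bc} with $W_0\in X+L^\infty$ is $W_N(t):=T+S_N(t)(W_0-T)$. A bounded classical solution, as in \cite{kor}, satisfies the Duhamel formula along the characteristics, so it coincides with $W_N$.

\subsection{The interface measures}

The macroscopic mean free path and the flux measure are
\[
\ell_N(k):=\frac{|s(k)|}{N},\qquad J_N(dk):=\frac{\theta_N}{N}v(k)m(dk)\quad\text{on }\T_+.
\]
Let $\nu_N$ be the image of $J_N$ under $\ell_N$, and let $\Lambda_N$ be the image of $\theta_N\ell_N^2\mu$ under $s/N$. Thus $\nu_N(d\ell)=\ell^{-1}\Lambda_N(d\ell)$ on $(0,\infty)$. Put
\[
\nu(d\ell):=\frac{\kappa(2-\al)}2\ell^{-\al}d\ell,\qquad
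\Lambda(dx):=\begin{cases}\frac12\kappa(2-\al)|x|^{1-\al}dx,&\al<2,\\ \kappa\delta_0(dx),&\al=2,\end{cases}
\]
and $\Psi_N(\xi):=\theta_N\int(1\wedge\ell_N^2\xi^2)d\mu$. We fix $\al'\in(1,\al)$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{rv}
We have $\theta_N/N\to\infty$, and the following hold.

{\rm(i)} If $F$ is continuous on $\R$ and $|F(x)|\le C/(1+|x|)$, then $\int F\,d\Lambda_N\to\int F\,d\Lambda$.

{\rm(ii)} The measures $\nu_N$ converge to $\nu$ vaguely on $(0,\infty)$, and
\begin{equation}\label{tight}
\lim_{\eps\to0}\limsup_{N\to\infty}\int_{(0,\eps)\cup(1/\eps,\infty)}(1\wedge\ell^2)\nu_N(d\ell)=0.
\end{equation}

{\rm(iii)} There is $r_0$ such that $\Psi_N(\xi)\ge c|\xi|^{\al'}$ for $1\le|\xi|\le N/r_0$, and $\Psi_N(\xi)\ge c\theta_N$ for $|\xi|\ge N/r_0$. Moreover, $\Psi_N(\xi)\ge\kappa|\xi|^\al-o(1)$ locally uniformly on $\R_*$.
\end{lemma}

For $j=\pm$ let $a^j:=1-p_--jp_+$, that is,
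\[
a^+=\fg,\qquad a^-=\fg+2p_+.
\]
The \emph{interface measure} $M_N^j$ is the image of $a^jJ_N$ under $\ell_N$. Clearly $M_N^j\le2\nu_N$. We write $|M|$ for the total mass of a measure $M$.

\begin{df}\label{dfM}
We say that $M_N^j$ converges if it converges vaguely on $(0,\infty)$ and $|M_N^j|$ converges in $[0,\infty]$. The limit $M^j$ is the vague limit, completed by an atom at $0$ so that $|M^j|=\lim|M_N^j|$. The atom is taken infinite whenever this limit is infinite.
\end{df}

Every sequence of interfaces has a subsequence along which both measures converge. By \eqref{bal}, the limits have the form
\begin{equation}\label{adm}
M^+=g\,\nu+\lambda^+\delta_0,\qquad M^-=(g+2p)\,\nu+\lambda^-\delta_0,
\end{equation}
where $g,p\ge0$ are functions of $\ell$ with $g+p\le1$, and $0\le\lambda^+\le\lambda^-\le\infty$, with $\lambda^j=\infty$ if $|M^j|=\infty$. We call such pairs \emph{admissible}.

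\subsection{The limit equation}

For a function $u$ on $\R_*$ and $\iota,j=\pm$, define the even extensions and the averages
\[
E_\iota u(y):=u(\iota|y|),\qquad A_\iota u(\ell):=\int_0^\infty e^{-t}u(\iota\ell t)dt,\qquad B_ju:=\frac{A_+u+jA_-u}{\sqrt2}.
\]
Let $\cH$ be the Hilbert space of all $u$ with $E_\pm u\in H^{\al/2}(\R)$. Since $\al>1$, its elements are bounded and continuous on each closed half-line. We set $A_\iota u(0):=u(0^\iota)$. Given an admissible pair, let
\[
\cD:=\{u\in\cH:\ B_ju(0)=0\text{ for each $j$ with }|M^j|=\infty\},
\]
and, for $u\in\cD$, with the convention $0\cdot\infty=0$,
\begin{equation}\label{form}
\cE(u):=\cE_0(u)+\sum_{j=\pm}\int_{[0,\infty)}(B_ju)^2dM^j,\qquad
\cE_0(u):=\frac{\hat c}2\sum_{\iota=\pm}\int_\R|\xi|^\al|\widehat{E_\iota u}|^2d\xi.
\end{equation}
The same letters denote the bilinear forms. Let $\cC$ be the space of functions with bounded support that are smooth on $\R_*$ and constant on $(-\delta,0)$ and on $(0,\delta)$ for some $\delta>0$. The following is proved in Appendix \ref{appB}.

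\begin{prop}\label{closed}
The form $(\cE,\cD)$ is closed in $L^2(\R)$, and $\cC\cap\cD$ is a core for it. Distinct admissible pairs give distinct forms.
\end{prop}

Let $-\cL$ be the self-adjoint operator of this form, and $S(t):=e^{t\cL}$. For $u_0\in L^2(\R)$, the function $u(t)=S(t)u_0$ is the unique element of $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);\cD)$ such that $u(0)=u_0$ and $\frac d{dt}\langle u,\phi\rangle+\cE(u,\phi)=0$ for all $\phi\in\cD$. We shall see in Section \ref{sec5} that $S(t)$ is sub-Markovian, so it extends to $L^\infty(\R)$ by monotone convergence.

\begin{df}\label{dfsol}
The solution of the limit problem with $\bar W_0\in L^2(\R)+L^\infty(\R)$ is $W(t):=T+S(t)(\bar W_0-T)$.
\end{df}

\begin{thm}\label{gen}
Assume {\rm(H1)--(H3)}, and consider any sequence of interface coefficients.

{\rm(i)} If $M_N^\pm\to M^\pm$, then \eqref{conv} holds for every $W_0\in X+L^\infty$, with $W$ as in Definition \ref{dfsol}. One can take $n=\infty$ if $W_0-T\in X$, and $t_0=0$ if $W_0=\bar W_0$. For $t>0$ the function $W(t)$ is continuous on each closed half-line, and $B_j[W(t)-T](0)=0$ whenever $|M^j|=\infty$.

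{\rm(ii)} Conversely, suppose that for some $t>0$ the sequence $\langle S_N(t)\phi_1,\phi_2\rangle$ converges for all $\phi_1,\phi_2\in C_c^\infty(\R_*)$. Then $M_N^+$ and $M_N^-$ converge.

{\rm(iii)} Every admissible pair is the limit for some sequence of interface coefficients.
\end{thm}

\section{Regularity of the density up to the interface}\label{sec3}

Let $G_N:=(1-\cL_N)^{-1}$. In this section and the next, $h_N$ converges weakly to $h$ in $X$, and $f_N:=G_Nh_N$. Thus $f_N$ satisfies \eqref{bc} with $T=0$, and on $\R_*$
\begin{equation}\label{res}
\frac sN\partial_yf_N=(P-I)f_N+\frac{h_N-f_N}{\theta_N\si}.
\end{equation}

\begin{prop}\label{reg}
There is a decomposition $f_N(y,k)=\rho_N(y)+\theta_N^{-1/2}\eta_N(y,k)$ with
\begin{equation}\label{bounds}
\|E_\pm\rho_N\|_{H^{\al'/2}(\R)}+\|\eta_N\|_\mu\le C.
\end{equation}
Every subsequence has a further subsequence along which, for some $u\in\cH$ and $\eta\in X_\mu$,
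\begin{equation}\label{sub}
f_N,\rho_N\rightharpoonup u\ \text{ in }X,\qquad \eta_N\rightharpoonup\eta\ \text{ in }X_\mu,\qquad
\sup_{\ell\ge0}|A_\pm\rho_N(\ell)-A_\pm u(\ell)|\to0.
\end{equation}
\end{prop}

\begin{proof}
The free transport is dissipative, so
\[
\|f_N\|^2+\theta_N\langle(I-P)f_N,f_N\rangle_\mu\le\langle h_N,f_N\rangle.
\]
Let $\tilde\rho_N:=\mu(\T)^{-1}\int f_Nd\mu$. By (H1), $I-P$ has a spectral gap. Hence
\begin{equation}\label{e1}
\|f_N\|^2+\|\tilde\rho_N\|^2+\theta_N\|f_N-\tilde\rho_N\|_\mu^2\le C.
\end{equation}
Let $\Omega_N:=\{k:\theta_N\si(k)\ge1\}$. Since $(P-I)f_N=(P-I)(f_N-\tilde\rho_N)$, it follows from \eqref{res} and \eqref{e1} that
\begin{equation}\label{e2}
\theta_N\|1_{\Omega_N}\ell_N\partial_yf_N\|_\mu^2\le8\theta_N\|f_N-\tilde\rho_N\|_\mu^2+2\|h_N-f_N\|^2\le C.
\end{equation}
For a.e. fixed $k$, the even extension $E_\iota f_N(\cdot,k)$ belongs to $H^1(\R)$, and
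\[
(1\wedge\ell_N^2\xi^2)|\widehat{E_\iota\tilde\rho_N}|^2\le2|\widehat{E_\iota\tilde\rho_N}-\widehat{E_\iota f_N}|^2+2\ell_N^2\xi^2|\widehat{E_\iota f_N}|^2.
\]
Integrate this over $\R\times\Omega_N$ against $\theta_Nd\xi\,d\mu$. Using \eqref{e1}, \eqref{e2} and $\theta_N\mu(\Omega_N^c)\le1$, we get
\begin{equation}\label{e3}
\int_\R(1+\Psi_N(\xi))|\widehat{E_\iota\tilde\rho_N}(\xi)|^2d\xi\le C.
\end{equation}
Define $\rho_N$ by $\widehat{E_\iota\rho_N}=1_{|\xi|\le N/r_0}\widehat{E_\iota\tilde\rho_N}$, $\iota=\pm$. By \eqref{e3} and Lemma \ref{rv}(iii), $E_\iota\rho_N$ is bounded in $H^{\al'/2}$ and $\theta_N\|\rho_N-\tilde\rho_N\|^2\le C$. This proves \eqref{bounds}.

Pass to a subsequence with $E_\pm\rho_N\rightharpoonup E_\pm u$ in $H^{\al'/2}$ and $\eta_N\rightharpoonup\eta$. The difference $f_N-\rho_N$ is bounded in $X$ and tends to $0$ in $X_\mu$. As $\si>0$, it tends to $0$ weakly in $X$. Weak lower semicontinuity in \eqref{e3} on compact subsets of $\R_*$, together with the last claim of Lemma \ref{rv}(iii), gives $u\in\cH$. Since $\al'>1$, the functions $E_\pm\rho_N$ converge boundedly and locally uniformly. Therefore $A_\pm\rho_N\to A_\pm u$ locally uniformly on $[0,\infty)$. The bound $|A_\pm w(\ell)|\le\ell^{-1/2}\|w\|$, valid for all $w\in L^2(\R)$, makes this convergence uniform.
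\end{proof}

The remainder $\eta_N$ will be handled with the following observation.

\begin{lemma}\label{cpt}
If $z_N$ is bounded in $X_\mu$ and $k\mapsto\|z_N(\cdot,k)\|_{L^2(\R)}$ tends to $0$ in $\mu$-measure, then $\|Pz_N\|_\mu\to0$.
\end{lemma}

\begin{proof}
These functions of $k$ tend to $0$ weakly in $L^2(\mu)$. For $e\in L^2(\mu)$ we thus have
\[
\Big\|\int e(k)z_N(\cdot,k)d\mu\Big\|_{L^2(\R)}\le\int|e(k)|\,\|z_N(\cdot,k)\|_{L^2(\R)}d\mu\to0.
\]
This proves the claim for finite rank operators on $L^2(\mu)$, and $P$ is a norm limit of such operators.
\end{proof}

\section{The scaled resolvents and their convergence}\label{sec4}

\begin{thm}\label{resconv}
Suppose that $M_N^\pm\to M^\pm$, and let $Gh:=(1-\cL)^{-1}\bar h$. Then $\|G_Nh-Gh\|\to0$ for every $h\in X$.
\end{thm}

We work along a subsequence for which \eqref{sub} holds, and first show that $u=Gh$.

\subsection{The test functions}

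Fix $j=\pm$ and $\phi\in\cC$ of parity $j$, that is, $\phi(-y)=j\phi(y)$. We do not yet require $\phi\in\cD$. Since $E_\iota\phi\in C_c^\infty(\R)$ is constant near $0$,
\begin{equation}\label{Aphi}
|A_\iota\phi(\ell)|\le\frac C{1+\ell},\qquad
|A_\iota\phi(\ell)-\phi(0^\iota)|+|\ell\,\partial_\ell A_\iota\phi(\ell)|\le C(1\wedge\ell^2).
\end{equation}
For $k\in\T_+$ write $\ell^\pm:=\ell_N(\pm k)$. By (H3), the ratio $\ell^-/\ell^+$ is bounded above and below, and it tends to $1$ uniformly on $\{\ell^+\ge\eps\}$ for each $\eps>0$. Let
\begin{equation}\label{b}
b_N^\iota(k):=A_\iota\phi(\ell^{-\iota})-p_-(k)A_\iota\phi(\ell^\iota)-p_+(k)A_{-\iota}\phi(\ell^{-\iota}),\qquad k\in\T_+.
\end{equation}
We define $\phi_N:=\phi_N^0-\phi_N^1$, where, for $\iota y>0$ and $k\in\T$,
\[
\phi_N^0(y,k):=\int_0^\infty e^{-t}E_\iota\phi\Big(y+\frac{s(k)t}N\Big)dt,\qquad
\phi_N^1(y,k):=1_{\iota k<0}\,b_N^\iota(|k|)e^{-|y|/\ell_N(k)}.
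\]
On $\R_*$ we have $\phi_N-(s/N)\partial_y\phi_N=\phi$. Furthermore,
\begin{equation}\label{small}
\|\phi-\phi_N^0(\cdot,k)\|_{L^2(\R)}\le C(1\wedge\ell_N(k)),\qquad
\|\phi_N^1(\cdot,k)\|^2_{L^2(\R)}\le\frac{C\ell_N(k)}{(1+\ell_N(k))^2},
\end{equation}
so $\phi_N\to\phi$ in $X$. For $k\in\T_+$ the traces are $\phi_N(0^\iota,\iota k)=A_\iota\phi(\ell^\iota)$ and $\phi_N(0^\iota,-\iota k)=A_\iota\phi(\ell^{-\iota})-b_N^\iota$. Thus \eqref{b} is exactly the adjoint interface condition
\[
\phi_N(0^\iota,-\iota k)=p_-\phi_N(0^\iota,\iota k)+p_+\phi_N(0^{-\iota},-\iota k).
\]
Together with \eqref{bc} for $f_N$, it gives
\[
\sum_{\iota=\pm}(f_N\phi_N)(0^\iota,\iota k)=\sum_{\iota=\pm}(f_N\phi_N)(0^\iota,-\iota k).
\]
Hence the boundary terms cancel when we multiply \eqref{res} by $\theta_N\phi_N$ in $X_\mu$ and integrate by parts in $y$. Since $\langle f_N,\phi\rangle_\mu=\langle Pf_N,\phi\rangle_\mu$, the result is
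\[
\langle h_N-f_N,\phi_N\rangle=\theta_N\langle Pf_N,\phi-\phi_N\rangle_\mu.
\]
Put $z_N^0:=\theta_N^{1/2}(\phi-\phi_N^0)$ and $z_N^1:=\theta_N^{1/2}\phi_N^1$. Inserting $Pf_N=\rho_N+\theta_N^{-1/2}P\eta_N$, we arrive at
\begin{equation}\label{key}
\langle h_N-f_N,\phi_N\rangle=I_N^0+I_N^1,
\end{equation}
where
\[
I_N^0:=\theta_N\langle\rho_N,\phi-\phi_N^0\rangle_\mu+\langle\eta_N,Pz_N^0\rangle_\mu,\qquad
I_N^1:=\theta_N\langle\rho_N,\phi_N^1\rangle_\mu+\langle\eta_N,Pz_N^1\rangle_\mu.
\]
The left side of \eqref{key} tends to $\langle\bar h-u,\phi\rangle$.

\subsection{The bulk term}

\begin{lemma}\label{bulk}
We have $I_N^0\to\cE_0(u,\phi)$.
\end{lemma}

\begin{proof}
On $\{\iota y>0\}$, the function $\theta_N\int(\phi-\phi_N^0)d\mu$ agrees with the inverse Fourier transform of $\psi_N\widehat{E_\iota\phi}$, where
\[
\psi_N(\xi)=\theta_N\int\Big(1-\frac1{1-is\xi/N}\Big)d\mu=\int_\R\frac{\xi^2}{1-ix\xi}\Lambda_N(dx).
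\]
Here we used $\int s\,d\mu=0$. By Lemma \ref{rv}(i), $|\psi_N(\xi)|\le C(1+\xi^2)$ and
\[
\psi_N(\xi)\to\int_\R\frac{\xi^2}{1+x^2\xi^2}\Lambda(dx)=c_0|\xi|^\al.
\]
So $\psi_N\widehat{E_\iota\phi}$ converges in $L^2(\R)$, and the first term of $I_N^0$ tends to $(c_0/\hat c)\cE_0(u,\phi)$.

By \eqref{small} and Lemma \ref{rv}(i), $z_N^0$ is bounded in $X_\mu$, and
\[
\|z_N^0(\cdot,k)\|_{L^2(\R)}\le C\theta_N^{1/2}N^{-1}|s(k)|.
\]
If $\vartheta=0$, then $Pz_N^0\to0$ by Lemma \ref{cpt}, and we are done.

If $\vartheta>0$, then $\al=2$ and $s\in L^2(\mu)$. By dominated convergence, $z_N^0\to-\vartheta^{1/2}s\phi'$ in $X_\mu$. Multiply \eqref{res} by $\theta_N^{1/2}$ and test it in $X_\mu$ against $\chi(y)e(k)$, with $\chi\in C_c^\infty(\R_*)$ and $e$ bounded. In the limit, $(I-P)\eta=-\vartheta^{1/2}su'$. Thus $\eta=-\vartheta^{1/2}u'(I-P)^{-1}s$ up to a function of $y$, and such a function is orthogonal to $\phi'Ps$. It follows that
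\[
\langle\eta_N,Pz_N^0\rangle_\mu\to\vartheta\int(Ps)\,(I-P)^{-1}s\,d\mu\int_{\R_*}u'\phi'dy=(\hat c-c_0)\int_{\R_*}u'\phi'dy,
\]
because $\vartheta\int s^2d\mu=\kappa=c_0$. As $\cE_0(u,\phi)=\hat c\int_{\R_*}u'\phi'dy$, the proof is complete.
\end{proof}

\subsection{The interface term}

\begin{lemma}\label{layer}
Let $Z_N:=1+\int|A_+\phi|\,dM_N^j$. Suppose that $Z_N$ is bounded, or that $Z_N\to\infty$. Then
\[
I_N^1=\int B_j\phi\,B_ju\,dM_N^j+o(Z_N).
\]
\end{lemma}

\begin{proof}
We have $\theta_N\ell_N\mu=(\theta_N/N)|v|m$, and this measure is even. Integration in $y$ therefore gives
\begin{equation}\label{l1}
\theta_N\langle\rho_N,\phi_N^1\rangle_\mu=\sum_\iota\int b_N^\iota\,A_\iota\rho_N(\ell^{-\iota})dJ_N,\qquad
\|z_N^1\|_\mu^2=\frac12\sum_\iota\int(b_N^\iota)^2dJ_N.
\end{equation}
By parity, $A_{-\iota}\phi=jA_\iota\phi$. If we replace $\ell^-$ by $\ell^+$ in \eqref{b}, we get $a^jA_\iota\phi(\ell^+)$. Hence, by \eqref{Aphi},
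\begin{equation}\label{l2}
\int|b_N^\iota-a^jA_\iota\phi(\ell^+)|dJ_N\le C\int\big(1\wedge(\ell^+)^2\big)\Big|\log\frac{\ell^-}{\ell^+}\Big|dJ_N\to0.
\end{equation}
The convergence follows from \eqref{tight} on $\{\ell^+<\eps\}$, and from (H3) on $\{\ell^+\ge\eps\}$, a set of bounded $J_N$-measure. In particular,
\begin{equation}\label{l3}
\int|b_N^\iota|dJ_N\le CZ_N.
\end{equation}
The function $A_\iota u$ is continuous on $[0,\infty)$ and vanishes at infinity. Splitting again according to $\ell^+<\eps$ or $\ell^+\ge\eps$, we deduce from (H3) and \eqref{sub} that
\[
\sup_{k\in\T_+}|A_\iota\rho_N(\ell^{-\iota})-A_\iota u(\ell^+)|\to0.
\]
Since $\sum_\iota A_\iota\phi\,A_\iota u=B_j\phi\,B_ju$, it follows from \eqref{l1}--\eqref{l3} that
\[
\theta_N\langle\rho_N,\phi_N^1\rangle_\mu=\int B_j\phi\,B_ju\,dM_N^j+o(Z_N).
\]

It remains to show that $\|Pz_N^1\|_\mu=o(Z_N)$. As $|b_N^\iota|\le C$, we have $\|z_N^1\|_\mu^2\le CZ_N$, which suffices if $Z_N\to\infty$. Suppose that $Z_N$ is bounded. For $\iota k<0$ put $w_N(k):=\theta_N\ell_N(k)|b_N^\iota(|k|)|$. Then
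\[
\|z_N^1(\cdot,k)\|_{L^2(\R)}^2=\frac{w_N(k)^2}{2\theta_N\ell_N(k)}.
\]
By \eqref{l3}, $w_N$ is bounded in $L^1(\mu)$, while $\theta_N\ell_N(k)=|s(k)|\theta_N/N\to\infty$ for a.e. $k$. So the right side tends to $0$ in $\mu$-measure, and Lemma \ref{cpt} applies.
\end{proof}

\subsection{Proof of Theorem \ref{resconv}}

We first check that $u\in\cD$. Suppose that $|M^j|=\infty$, and take $\phi$ of parity $j$ with $\phi(0^+)=1$. For each $\eps>0$ the masses $M_N^j([\eps,\infty))$ are bounded, by Lemma \ref{rv}(ii). Hence $M_N^j/|M_N^j|\to\delta_0$ weakly, and $Z_N\sim|M_N^j|\to\infty$. Divide \eqref{key} by $|M_N^j|$ and use Lemmas \ref{bulk} and \ref{layer}. We obtain $B_j\phi(0)B_ju(0)=0$, so $B_ju(0)=0$.

Next, let $\phi\in\cC\cap\cD$ have parity $j$. If $|M^j|<\infty$, then $M_N^j\to M^j$ weakly as finite measures on $[0,\infty)$, by \eqref{tight} and Definition \ref{dfM}. If $|M^j|=\infty$, then $\phi(0^\pm)=0$ and $|A_\pm\phi|\le C(1\wedge\ell^2)$, so we can use the vague convergence and \eqref{tight}. In both cases $Z_N$ is bounded and
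\[
\int B_j\phi\,B_ju\,dM_N^j\to\int B_j\phi\,B_ju\,dM^j.
\]
Since $B_{-j}\phi=0$, the limit of \eqref{key} is $\langle\bar h-u,\phi\rangle=\cE(u,\phi)$. The core $\cC\cap\cD$ contains the even and odd parts of its elements, so this identity holds on all of it. Thus $u=Gh$. As the limit does not depend on the subsequence, we have shown that
\begin{equation}\label{ww}
h_N\rightharpoonup h\quad\Longrightarrow\quad G_Nh_N\rightharpoonup Gh.
\end{equation}

Finally, $G_N^*=\cR G_N\cR$ by \eqref{dual}, and taking weak limits gives $G^*=\cR G\cR$. Applying \eqref{ww} twice, we get
\[
\|G_Nh\|^2=\langle\cR G_N\cR G_Nh,h\rangle\to\langle\cR G\cR Gh,h\rangle=\|Gh\|^2.
\]
Hence $G_Nh\to Gh$ strongly.\qed

\section{Proof of Theorem \ref{gen}}\label{sec5}

We use the Trotter--Kurtz theorem \cite[Chapter 1, Theorem 6.1]{ek} in the following form. Let $\mathcal K_N$ generate strongly continuous contraction semigroups on $X$, and let $\mathcal K$ generate one on a closed subspace $Y$. Suppose that for each $w$ in a core of $\mathcal K$ there are $w_N\to w$ with $\mathcal K_Nw_N\to\mathcal Kw$. Then $e^{t\mathcal K_N}w\to e^{t\mathcal K}w$ for all $w\in Y$, uniformly for bounded $t$.

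\subsection*{Square integrable data}

For $w$ in the domain of $\cL$ let $w_N:=G_N(1-\cL)w$. By Theorem \ref{resconv}, $w_N\to w$ and $\cL_Nw_N=w_N-(1-\cL)w\to\cL w$. Therefore
\begin{equation}\label{tk}
\sup_{0\le t\le t_1}\|S_N(t)w-S(t)w\|\to0,\qquad w\in L^2(\R).
\end{equation}
In particular, $S(t)$ inherits the sub-Markov property from $S_N(t)$.

Now let $F\in X$ with $\bar F=0$. On the span of the functions $\chi(y)e(k)$, with $\chi\in C_c^\infty(\R_*)$ and $e$ bounded, the operators $\theta_N^{-1}\cL_N$ converge to the bounded operator $\ga_0L$. Hence $S_N(\tau/\theta_N)F\to e^{\tau\ga_0L}F$ for each $\tau>0$. Since $S_N$ is a contraction semigroup,
\[
\limsup_{N\to\infty}\ \sup_{t\ge t_0}\|S_N(t)F\|\le\|e^{\tau\ga_0L}F\|.
\]
By (H1), the kernel of $L$ in $L^2(m)$ consists of constants. The spectral theorem shows that the right side tends to $0$ as $\tau\to\infty$. Together with \eqref{tk}, this proves the convergence in (i) when $W_0-T\in X$. The remaining claims of (i) hold for such data because $S(t)L^2(\R)\subset\cD$ for $t>0$.

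\subsection*{Bounded data}

Let $S_N^c$ be the semigroup with the coefficients $(p_+,p_-+\fg,0)$ in place of $(p_+,p_-,\fg)$. Its measure $M_N^+$ vanishes. It is enough to prove \eqref{conv} along a subsequence of any given subsequence, so we may assume that its measures $M_N^-$ converge. Denote the limit form and semigroup by $\cE^c$ and $S^c$.

Take an even $\chi\in C_c^\infty(\R)$ with $1_{[-1,1]}\le\chi\le1$, and let $\chi_r(y):=\chi(y/r)$. As $B_-\chi_r=0$, we have $\cE^c(\chi_r)=\cE_0(\chi_r)=Cr^{1-\al}$. By the spectral theorem, $d_r(t):=\chi_r-S^c(t)\chi_r$ satisfies
\[
\|d_r(t)\|^2+\cE^c(d_r(t))\le(1+t)\cE^c(\chi_r).
\]
The embedding $\cH\subset L^\infty$ then gives
\begin{equation}\label{dr}
\sup_{t\le t_1}\|d_r(t)\|_\infty\le Cr^{(1-\al)/2}.
\end{equation}
Let $|F|\le1$. The properties of the series \eqref{duh} yield, for $|y|\le r$,
\[
|S_N(t)[(1-\chi_r)F]|\le S_N^c(t)(1-\chi_r)=\chi_r-S_N^c(t)\chi_r.
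\]
By \eqref{tk}, the right side tends to $d_r(t)$ in $X$, uniformly for $t\le t_1$. Apply this bound to $1_{|y|\le r'}$, and let $N\to\infty$ and then $r'\to\infty$. It follows that also $|S(t)[(1-\chi_r)\bar F]|\le d_r(t)$ for $|y|\le r$.

The convergence is already known for $\chi_rF\in X$. Letting $r\to\infty$ and using \eqref{dr}, we obtain \eqref{conv} for $W_0-T=F$. We also see that $S(t)(\chi_r\bar F)\to S(t)\bar F$ locally uniformly, so the continuity and the conditions at $0^\pm$ pass to the limit. By linearity, (i) is proved.

\subsection*{Parts (ii) and (iii)}

Consider two subsequences along which the interface measures converge. By \eqref{tk} and the hypothesis of (ii), they give the same operator $e^{t\cL}$ for one $t>0$. The self-adjoint generators, and hence the forms, coincide. By Proposition \ref{closed}, so do the limit pairs. This proves (ii).

For (iii), suppose first that in \eqref{adm} we have $g,p\in C_c(0,\infty)$ and $\lambda^-<\infty$. Choose a set $K\subset\T_+$ with $m(K)>0$ on which $s$ is bounded. On $\T_+$ let
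\[
\fg:=g(\ell_N)+\frac{\lambda^+1_K}{J_N(K)},\qquad p_+:=p(\ell_N)+\frac{(\lambda^--\lambda^+)1_K}{2J_N(K)},\qquad p_-:=1-p_+-\fg.
\]
Since $J_N(K)\to\infty$ and $\ell_N\to0$ uniformly on $K$, condition \eqref{bal} holds for large $N$. By Lemma \ref{rv}(ii), $M_N^\pm\to M^\pm$. Every admissible pair is a limit of such special pairs, by truncation and mollification. The convergence in Definition \ref{dfM} is metrizable, so a diagonal argument finishes the proof.\qed

\section{Proof of Theorem \ref{main}: description of the limit}\label{sec6}

We return to $m(dk)=dk$ and the assumptions of the introduction. The square of the Hilbert--Schmidt norm of $P$ on $L^2(\mu)$ is
\[
\iint\frac{R(k,k')}{R(k)}\,\frac{R(k',k)}{R(k')}\,dk\,dk'<\infty.
\]
The eigenvalue $1$ is simple because $R(k,k')>0$ a.e. Thus (H1) holds, and (H3) follows from \eqref{tot}. The function $s$ is bounded outside any neighborhood of $0$, and $|s(k)|\sim s_0|k|^{-\beta}$ with $s_0:=\om_0'/(\ga_0R_0\pi^\beta)$. Since $V(r)=\int_{|s|\le r}|vs|\,dk$, we have $V(\infty)<\infty$ for $\beta<1$, and
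\[
V(r)\sim2\om_0's_0\log r\quad(\beta=1),\qquad V(r)\sim\frac{2\om_0's_0^{1/\beta}}{\beta-1}r^{1-1/\beta}\quad(\beta>1).
\]
So (H2) holds, with $\kappa=V(\infty)$, $2\om_0's_0$ and $2\om_0's_0^{1/\beta}/(\beta-1)$ in the three cases. Formula \eqref{c0} becomes \eqref{hatc}.

The coefficients do not depend on $N$, so the mass $|M_N^j|=(\theta_N/N)\int_{\T_+}va^jdk$ vanishes if $a^j=0$ a.e., and tends to infinity otherwise. Consequently, $\cD$ consists of those $u\in\cH$ that satisfy \eqref{tri} with $T=0$.

If $\beta\le1$, then $\nu=0$. The interface measures converge, and $\cE(u)=\hat c\int_{\R_*}(u')^2dy$ on $\cD$. This is the form of the problem \eqref{heat}, \eqref{tri}, and Theorem \ref{gen} gives the result.

Let $\beta>1$ and $r>0$, and put $\eps_N:=(s_0/(Nr))^{1/\beta}$. The set $\{s>Nr\}$ lies between two intervals of the form $(0,(1+o(1))\eps_N)$. Since $\nu((r,\infty))=\om_0'(s_0/r)^{1/\beta}$, we get
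\begin{equation}\label{tail}
M_N^j((r,\infty))=N^{1/\beta}\int_{s>Nr}va^jdk=\nu((r,\infty))\,\frac1{\eps_N}\int_0^{\eps_N}a^jdk+o(1).
\end{equation}
If the limits \eqref{ces} exist, then the interface measures converge, with $g=\bar\fg$ and $p=\bar p_+$ in \eqref{adm}. Conversely, suppose that they converge. Their limits have no atoms in $(0,\infty)$, so by \eqref{tight} the left side of \eqref{tail} converges. As $\eps_{N+1}/\eps_N\to1$ and $a^\pm$ are bounded, the limits \eqref{ces} exist. Both assertions of Theorem \ref{main} now follow from Theorem \ref{gen}, once we identify $\cE$ with the form of \eqref{lim}.

We claim that, for $u\in\cD$,
\begin{equation}\label{ker}
\begin{aligned}
\cE(u)={}&\frac{\hat c}2\iint_{yy'>0}q(y-y')[u(y)-u(y')]^2dy\,dy'+\hat c\,\bar\fg\iint_{yy'<0}q(y-y')u(y)^2dy\,dy'\\
&+\frac{\hat c}2\iint_{yy'<0}q(y-y')\big\{\bar p_+[u(y)-u(y')]^2+\bar p_-[u(y)-u(-y')]^2\big\}dy\,dy'.
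\end{aligned}
\end{equation}
The integral formula for the $H^{\al/2}$ seminorm, applied to $E_\pm u$, gives
\begin{equation}\label{neu}
\cE_0(u)=\frac{\hat c}2\iint_{yy'>0}[q(y-y')+q(y+y')][u(y)-u(y')]^2dy\,dy'.
\end{equation}
By \eqref{c0}, for $y,y'>0$ we have
\[
\hat c\,q(y+y')=\int_0^\infty\frac{e^{-y/\ell}}\ell\,\frac{e^{-y'/\ell}}\ell\,\nu(d\ell).
\]
If $\tau$ is a standard exponential variable, then $u(\pm\ell\tau)$ has mean $A_\pm u(\ell)$. Let $D(\ell)$ be the sum of the variances of these two variables. The part of \eqref{neu} with the kernel $q(y+y')$ equals $\int D\,d\nu$. The terms of \eqref{ker} with $yy'<0$ add up to
\[
\int\Big\{\bar\fg\big[D+(A_+u)^2+(A_-u)^2\big]+\bar p_+\big[D+(A_+u-A_-u)^2\big]+\bar p_-D\Big\}d\nu.
\]
The integrand equals $D+\bar\fg(B_+u)^2+(\bar\fg+2\bar p_+)(B_-u)^2$. Comparison with \eqref{form} proves \eqref{ker}.

By \eqref{ker}, every $\phi\in C_c^\infty(\R_*)$ lies in the domain of $\cL$, and $\cL\phi$ is given by the right side of \eqref{lim} with $T=0$. This function is $O((1+|y|)^{-1-\al})$. Hence
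\[
\int[W(t)-\bar W_0]\phi\,dy=\int_0^t\int[W(t')-T]\cL\phi\,dy\,dt',
\]
first for $\bar W_0-T\in L^2$, and then for bounded data by dominated convergence. Thus $W$ also solves \eqref{lim} in the weak sense used in \cite{kor}.\qed

\appendix

\section{Proof of Lemma \ref{rv}}\label{appA}

We use two standard facts on regular variation \cite[Theorems 1.5.2 and 1.5.6]{bgt}. First, $V(Nr)/V(N)\to r^{2-\al}$ locally uniformly in $r>0$. Second, there is $r_0$ such that
\begin{equation}\label{pot}
0<V(r')\le2(r'/r)^{2-\al'}V(r),\qquad r'\ge r\ge r_0.
\end{equation}
In particular $\theta_N\ge cN^{\al'}$, so $\theta_N/N\to\infty$.

For $r>0$ we have $\Lambda_N([-r,r])=\theta_NN^{-2}V(Nr)\to\kappa r^{2-\al}$. If $\al=2$, this means that $\Lambda_N\to\Lambda$ vaguely. If $\al<2$, write $V=V_++V_-$, where
\[
V_\iota(r):=\int_{\T_+}v(k)|s(\iota k)|1_{|s(\iota k)|\le r}\,m(dk).
\]
By (H3), for each $\eps>0$,
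\[
V_\iota(r)\le C_\eps+(1+\eps)V_{-\iota}((1+\eps)r)\le C_\eps+V_{-\iota}(r)+(1+\eps)V((1+\eps)r)-V(r).
\]
Dividing by $V(r)\to\infty$ and letting $\eps\to0$, we find that $V_\pm\sim V/2$. So again $\Lambda_N\to\Lambda$ vaguely. By \eqref{pot}, $\Lambda_N([-r,r])\le Cr^{2-\al'}$ for $r\ge1$. A dyadic decomposition gives
\[
\int_{|x|>r}|x|^{-1}\Lambda_N(dx)\le Cr^{1-\al'},\qquad r\ge1.
\]
This proves (i). It also proves (ii), because $\int_{(0,\eps)}\ell^2d\nu_N\le\eps\Lambda_N([0,1])$ for $\eps\le1$.

For (iii), note that $\Psi_N(\xi)\ge\theta_NN^{-2}\xi^2V(N/|\xi|)$. The right side tends to $\kappa|\xi|^\al$ locally uniformly on $\R_*$. By \eqref{pot}, it is at least $c|\xi|^{\al'}$ for $1\le|\xi|\le N/r_0$. For $|\xi|\ge N/r_0$ we have $\Psi_N(\xi)\ge\theta_N\int(1\wedge s^2r_0^{-2})d\mu$.\qed

\section{Proof of Proposition \ref{closed}}\label{appB}

For $u\in\cH$ we have $A_\iota u(\ell)=(2\pi)^{-1/2}\int(1+\ell^2\xi^2)^{-1}\widehat{E_\iota u}(\xi)d\xi$. Hence
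\[
A_\iota u(0)-A_\iota u(\ell)=\sqrt{\frac2\pi}\int_0^\infty\frac{t^2}{1+t^2}\,\ell^{-1}\widehat{E_\iota u}(t/\ell)dt.
\]
The norm of $\ell\mapsto\ell^{-1}\widehat{E_\iota u}(t/\ell)$ in $L^2(\ell^{-\al}d\ell)$ is at most $Ct^{-(1+\al)/2}\cE_0(u)^{1/2}$. As $1<\al\le2$, Minkowski's inequality yields
\[
\int_0^\infty[A_\iota u(\ell)-A_\iota u(0)]^2\nu(d\ell)\le C\cE_0(u).
\]
Therefore $\int(B_ju)^2dM^j\le C\|u\|_\cH^2$ on $\cD$ when $|M^j|=\infty$. When $|M^j|<\infty$, the same bound follows from $\cH\subset L^\infty$. So the form norm is equivalent to the norm of $\cH$ on the closed subspace $\cD$, and the form is closed.

To approximate $u\in\cD$, subtract from it an element of $\cC$ with the same values at $0^\pm$. This reduces the problem to the case $u(0^\pm)=0$. Mollify $E_\iota u$, and correct the value at $0$ by a small multiple of a fixed even bump function. We obtain even functions in $H^1(\R)$ that vanish at $0$ and tend to $E_\iota u$ in $H^{\al/2}$. Each of them is an $H^1$ limit of even functions in $C_c^\infty(\R_*)$. Thus $\cC\cap\cD$ is a core.

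Finally, the domain $\cD$ tells which of the measures $M^j$ are infinite. For $\phi\in C_c^\infty(\R_*)$ of parity $j$,
\[
\cE(\phi)-\cE_0(\phi)=2\int_0^\infty\!\!\int_0^\infty\phi(y)\phi(y')\Big\{\int_{(0,\infty)}\ell^{-2}e^{-(y+y')/\ell}M^j(d\ell)\Big\}dy\,dy'.
\]
By polarization and the uniqueness of the Laplace transform, $\cE$ determines $M^j$ on $(0,\infty)$. If $|M^j|<\infty$, the atom at $0$ is then recovered from $\cE(\phi)$, for any $\phi\in\cC$ of parity $j$ with $\phi(0^+)=1$.\qed

\end{document}
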